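\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Thermalization by hard walls and the resonant mass ratios of the two-masses billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cook and Feres showed that the Maxwell--Boltzmann law is stationary for the Markov operator $P$ of a mechanical wall kept at a fixed temperature. They obtained uniqueness, convergence and compactness for one wall, the two-masses system with $m_2/m_1<1/3$. We consider a molecule on a line and an arbitrary wall without potentials. Our results are these:
(1) we find all stationary measures, and give necessary and sufficient conditions for convergence from every initial law, for a spectral gap, and for compactness;
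(2) we show that the two-masses operator is Hilbert--Schmidt unless $m_2/m_1=\cot^2(\pi/2k)$ for an integer $k\ge2$;
(3) at these resonant ratios there is no gap, and mixing takes place at the rate $\exp(-cN^{2/3})$, with $c$ determined exactly;
(4) we determine the two-masses gap up to absolute constants for all mass ratios, and up to a factor $1+o(1)$ wherever it is small.
\end{abstract}

\section{Introduction}
We first recall the model and what is known about it, and then state the three theorems of the paper.

\subsection{Physical motivation}
A molecule that keeps colliding with a wall at temperature $T$ ought to acquire that temperature. In the random billiards of Cook and Feres \cite{CF} the wall is a mechanical system, whose state is drawn from the Gibbs law before each collision. Theorem 1 of \cite{CF} says that the Gibbs law of the molecule is then stationary. It leaves open which walls drive the molecule to this law, and how fast. Theorem 3 of \cite{CF} addresses these questions for a free mass $m_2$ hitting a single bound mass $m_1>3m_2$.

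That example serves as a thermostat in \cite{CCF}, and diffusion limits for more general weakly scattering walls are derived in \cite{FNZ}. For walls without moving parts, spectral gaps are obtained from curvature in \cite{FZ,CFG}, and triangular grooves are treated in \cite{DLL}. Here we look for conditions on a wall with moving parts that are both necessary and sufficient, and we analyze the two-masses system at every mass ratio.

\subsection{The scattering set-up}
By a \emph{hard wall} we mean a molecule-wall system as in \cite[Section 1.2]{CF} in which the potential vanishes, the molecule is a point on a line, and the configuration manifold of the wall has finite volume and dimension $n\geq1$. The metric and the piecewise smooth boundary in the zone of interaction are arbitrary. Masses are absorbed in the metric and the temperature is $1$.

An incoming state consists of the configuration $q$ and velocity $w$ of the wall, and the speed $v>0$ of the molecule. A collision event turns it into an outgoing state $(q',w',V)$. We use only the following properties.
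\begin{enumerate}
\item[i.] $r^2:=v^2+|w|^2=V^2+|w'|^2$, and the collision map commutes with rescaling of all velocities. Hence $V=vF(q,w/v)$ for some function $F$.
\item[ii.] The map $(q,w,v)\mapsto(q',-w',V)$ is an involution preserving $v\,dv\,dw\,dq$.
\item[iii.] $F$ is smooth on an open set of full measure.
\end{enumerate}
The second is time reversibility together with invariance of the billiard measure. The third is a standing assumption of \cite{CF}.

\subsection{The Markov operator}
Let $q$ be uniform and $w$ standard Gaussian. Write $E_v$ for expectation given $v$, and set $Pf(v)=E_vf(V)$. By (i) and (ii), $P$ is reversible with respect to
$$d\mu=\rho(v)\,dv,\qquad \rho(v)=ve^{-v^2/2}.$$
Unmarked norms and inner products are those of $L^2(\mu)$, and $E$ is expectation when $v$ has law $\mu$. We put $\gap P=1-\|P|_{1^\perp}\|$. The total variation distance is the supremum over sets.

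Let $\nu$ be the law of $\log(V/v)$ when $v$ has law $\mu$. Let $\hat\nu$ be its Fourier transform and $G$ the closed subgroup of $\R$ generated by its support. By (iii), either $F$ is locally constant on an open set of full measure and $\nu$ is purely atomic, or $dF\neq0$ somewhere and $\nu$ has an absolutely continuous part. We measure cooling and heating by
$$a(v)=E_v\left[\left(1-e^{(V^2-v^2)/4}\right)_+^2\right],\qquad b(v)=E_v\left[\left(1-v/V\right)_+^2\right].$$

\subsection{Overview of the main results}
\begin{theorem}\label{general}
The following hold for every hard wall.
\begin{enumerate}
\item A probability measure $\sigma$ is stationary if and only if $v^{-2}e^{v^2/2}d\sigma(v)$ is invariant under the dilations $v\mapsto e^zv$, $z\in G$. Thus $\mu$ is the only stationary law if and only if $G=\R$. In that case $\|\mu_0P^N-\mu\|_{TV}\to0$ for every absolutely continuous $\mu_0$.
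\item $\|\mu_0P^N-\mu\|_{TV}\to0$ for every initial law $\mu_0$ if and only if $\nu$ is not purely atomic.
\item $\gap P>0$ if and only if $\nu$ is not purely atomic, $\liminf_{v\to\infty}a(v)>0$ and $\liminf_{v\to0}b(v)>0$.
\item $P$ is compact if and only if $\lim_{t\to\infty}\hat\nu(t)=0$, $\lim_{v\to\infty}a(v)=1$ and $\lim_{v\to0}b(v)=1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{hard}. Section \ref{examples} shows that the four properties are distinct, and that a wall can exchange energy with the molecule without thermalizing it. Scale invariance is essential to our arguments, and we make no claim about potentials or molecules with several degrees of freedom.

In the \emph{two-masses system} a mass $m_1$ bounces in $[0,l]$, and the molecule $m_2$ moves on the half-line to its right. All collisions are elastic. Put
$$\gamma=\sqrt{m_2/m_1}=\cot\theta\quad(0<\theta<\pi/2),\qquad \varepsilon=\operatorname{dist}(\pi,2\theta\mathbb{Z}),$$
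and write $P_\gamma$ for the Markov operator. We call $\gamma$ \emph{resonant} if $\varepsilon=0$, that is, if
$$m_2/m_1=\cot^2(\pi/2k)=1,\ 3,\ 3+2\sqrt2,\ 5+2\sqrt5,\ \dots\qquad(k\geq2).$$
For two balls and a single wall, these ratios are known to reverse both velocities \cite{Ar}.

\begin{theorem}\label{ratios}
For every $\gamma>0$, $\mu$ is the only stationary law of $P_\gamma$, and $\|\mu_0P_\gamma^N-\mu\|_{TV}\to0$ for every $\mu_0$.
\begin{enumerate}
\item If $\gamma$ is not resonant, $P_\gamma$ is Hilbert--Schmidt. The convergence is exponentially fast if and only if $\int v^p\,d\mu_0<\infty$ for some $p>0$.
\item If $\gamma$ is resonant, the essential spectrum of $P_\gamma$ is $[0,1]$, and
$$\int\|\delta_vP_\gamma^N-\mu\|_{TV}\,d\mu(v)=\exp\left\{-\left(\tfrac32+o(1)\right)\left(2\gamma^2/\pi\right)^{1/3}N^{2/3}\right\}.$$
The upper bound also holds for each fixed $v$.
\end{enumerate}
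\end{theorem}

In \cite[Theorem 3]{CF} exponential convergence is stated for all initial laws. Part 1 shows that a moment condition must be added there.

\begin{theorem}\label{gap}
Let
$$g(\gamma)=\min\left\{4\gamma^2,\ \frac{2}{3\gamma^2},\ \frac32\left(\frac{\gamma^2\varepsilon^2}{2\pi}\right)^{1/3}\right\}.$$
There are absolute constants $c,C>0$ with $c\,g(\gamma)\leq\gap P_\gamma\leq C\,g(\gamma)$ for all $\gamma>0$. Moreover, $\gap P_\gamma/g(\gamma)\to1$ along every non-resonant sequence for which $g(\gamma)\to0$.
\end{theorem}

The first entry of $g$ is the value for small $\gamma$ predicted in \cite{CF}. Our interest is in the other two and in the uniformity. The gap has a cusp at each resonance; near equal masses it is asymptotic to $\frac32(2\pi)^{-1/3}|m_2/m_1-1|^{2/3}$. For a heavy molecule it is asymptotic to $2m_1/(3m_2)$, except in narrow windows around the resonances. Theorems \ref{ratios} and \ref{gap} are proved in Sections \ref{case} and \ref{spectral}.

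\section{Hard walls in general}\label{hard}
In this section we use both $v$ and $x=\log v$ as coordinates, and write $X_0,X_1,\dots$ for the chain in the latter. Then $d\mu=\varrho(x)\,dx$ with $\varrho=v^2e^{-v^2/2}$, and
$$Pf(x)=\int f(x+z)\,d\nu_x(z),$$
where $\nu_x$ is the law of $\log(V/v)$ given $x$. So the chain moves by translations with place-dependent probabilities. Chains of this kind on tori are studied in \cite{Si,CG}.

\subsection{Scaling and time reversibility}
Write $\Delta f=f(V)-f(v)$ and
$$\D_\pm(f)=\|f\|^2\mp\langle Pf,f\rangle=\tfrac12E\big(f(V)\mp f(v)\big)^2,\qquad \D=\D_+.$$
Then $\gap P\le\D(f)/\Var f$ and $\D(|f|)\leq\D_\pm(f)$. If $\psi>0$ and $P\psi/\psi$ is bounded, the inequality $2|f(v)f(V)|\leq f(v)^2\psi(V)/\psi(v)+f(V)^2\psi(v)/\psi(V)$ gives the usual Schur bound
\begin{equation}\label{schur}
\D_\pm(f)\geq\int(1-P\psi/\psi)f^2\,d\mu.
\end{equation}
Throughout the paper, $h(v)=e^{v^2/4}$ and $W=1-Ph/h$.

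\begin{proposition}\label{basic}
All the $\nu_x$ are equivalent to $\nu$, and
\begin{equation}\label{harnack}
\nu_x\geq e^{-n(y-x)}\nu_y\qquad(x\leq y).
\end{equation}
In particular $\|\nu_x-\nu_y\|_{TV}\leq n|x-y|$. Furthermore $W\geq1-2^{n/2}$, and
\begin{equation}\label{hardy}
W(v)\geq\left(1-\frac{2n+8}{v^2}\right)a(v)\qquad(v^2\geq2n+8).
\end{equation}
\end{proposition}
\begin{proof}
The vector $\xi=w/v$ has density $(2\pi)^{-n/2}v^ne^{-v^2|\xi|^2/2}$, and $V/v=F(q,\xi)$. This proves the claims about $\nu_x$. By (i), $Ph/h\leq Ee^{|w|^2/4}=2^{n/2}$.

In equilibrium, $r$ has density proportional to $r^{n+1}e^{-r^2/2}$ and is independent of $(A,B)=(v/r,V/r)$. The law $\Pi$ of $(A,B)$ is symmetric by (ii). Since $v=rA$, the law of $(A,B)$ given $v$ is $k(A)\,d\Pi$, where $k(A)=C_vA^{-n-2}e^{-v^2/2A^2}$. By continuity this holds for every $v$.

For $B<A$ put $\lambda=A/B$, $y=v^2(1-\lambda^{-2})/4$ and $Y=\lambda^2y=v^2(\lambda^2-1)/4$. Pairing $(A,B)$ with $(B,A)$ gives
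$$W(v)=\int_{B<A}\left[k(A)(1-e^{-y})-k(B)(e^Y-1)\right]d\Pi.$$
As $A\leq1$, we have $k(B)\leq\lambda^{n+2}e^{-2Y}k(A)$. Also $1-e^{-Y}\leq\lambda^2(1-e^{-y})$ by concavity, and $\lambda^{n+4}\leq e^{(2n+8)Y/v^2}$. With $\kappa=1-(2n+8)/v^2\in[0,1]$, the integrand is therefore at least
$$k(A)(1-e^{-y})(1-e^{-\kappa Y})\geq\kappa\,k(A)(1-e^{-y})^2.$$
Integration gives (\ref{hardy}).
\end{proof}

\subsection{Stationary probability distributions}
We prove part 1 of Theorem \ref{general}. Let $\sigma$ be stationary. Let $\sigma_\eta$ be the average of its translates by $t\in[0,\eta]$, and let $f=d\sigma_\eta/d\mu$, so that $f\leq1/(\eta\varrho)$. Proposition \ref{basic} gives $\|\sigma_\eta P-\sigma_\eta\|_{TV}\leq n\eta$. With $\psi=\log(1+\min\{f,\eta^{-2}\})$, reversibility yields
$$\tfrac12E[\Delta f\,\Delta\psi]=(\sigma_\eta-\sigma_\eta P)(\psi)\leq n\eta\log(1+\eta^{-2})\to0\qquad(\eta\to0).$$
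The product $\Delta f\,\Delta\psi$ is nonnegative. When $X_0,X_1$ lie in a fixed compact set and $\eta$ is small, it is at least $(\Delta f)^2/(1+f(X_0)+f(X_1))$. By Cauchy--Schwarz and (\ref{harnack}), for every $K$,
$$\int_{|z|\leq K}\int_{|x|\leq K}|f(x+z)-f(x)|\,dx\,d\nu_K(z)\to0.$$
The measures $f\,dx$ converge vaguely to $\sigma/\varrho$. Hence $\sigma/\varrho$ is invariant under $\nu$-almost every translation, and so under $G$.

Conversely, suppose that $\sigma/\varrho$ is $G$-invariant. If $G=\{0\}$, then $P=I$. Otherwise the mollifications of $\sigma/\varrho$ are bounded $G$-invariant functions $f$. They satisfy $Pf=f$, so $f\mu$ is stationary. The weak limit $\sigma$ is stationary because $P$ preserves bounded continuous functions. If $G\ne\R$, each coset of $G$ thus carries a stationary law. If $G=\R$, only $\mu$ remains.

Finally let $G=\R$ and $Pf=\pm f$ in $L^2(\mu)$. Then $\D_\pm(f)=0$, so $f(\cdot+z)=\pm f$ for $\nu$-almost every $z$. The periods $2z$ generate a dense group, so $f$ is constant. By the spectral theorem $P^Nf\to\mu(f)$ for all $f\in L^2(\mu)$. By density the same holds in $L^1(\mu)$. \qed

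\subsection{Convergence from every initial state}
Irreducibility would give convergence from almost every point. To reach every point we must exclude that the chain escapes to $0$ or $\infty$ along exceptional orbits. The following estimate does this. Primes denote derivatives in $x$.

\begin{proposition}\label{derivative}
Let $Q=(I+P)/2$. If $|f|\leq1$ and $f'$ is bounded and continuous, then for large $N$
$$\int|(Q^Nf)'|\,d\mu\leq\int|f'|\,d\mu+C\|f\|\log^2N+C/N,$$
where $C$ and the threshold for $N$ depend only on $n$.
\end{proposition}
\begin{proof}
Differentiating the density of $\xi$ gives $(Pf)'=Pf'+Sf$, where $Sf=E_v[(n-|w|^2)\Delta f]$. We write $|w|^2=r^2-v^2$ and use that the involution in (ii) preserves $r$. For $|u|\leq1$ this gives
$$\langle Sf,u\rangle=-\tfrac12E\left[(n-r^2)\Delta f\,\Delta u\right]+\langle(P-I)f,v^2u\rangle.$$
In equilibrium $r^2$ is chi-square distributed. Truncating $r^2$ and $v^2$ at $K\geq n$, we get
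\begin{equation}\label{comm}
|\langle Sf,u\rangle|\leq K\sqrt{\D(f)\D(u)}+K\|(I-P)f\|+Ce^{-K/4}.
\end{equation}
Now
$$\langle(Q^Nf)',u\rangle=\langle Q^Nf',u\rangle+\tfrac12\sum_{j<N}\langle SQ^jf,Q^{N-1-j}u\rangle.$$
Since $0\le Q\le I$, we have $\|(I-P)Q^j\|\leq2/(j+1)$ and $\D(Q^jf)\leq2\|f\|^2/(j+1)$, and likewise for $u$. Apply (\ref{comm}) to each term with $K=8\log N$, sum, and take the supremum over $u$.
\end{proof}

We prove part 2 of Theorem \ref{general}. If $\nu$ is purely atomic, so is $\delta_xP^N$, and convergence fails. Otherwise $G=\R$, and $dF\neq0$ on some relatively compact open set. That set has probability at least $cv^ne^{-Cv^2}$. So the absolutely continuous part of $\delta_xQ$ has mass at least $c\varrho(x)^C$, with new constants.

Let $\eta_N=(\log N)^{-5}$. Choose a smooth $f_N$ equal to $1$ where $\varrho\leq\eta_N$, equal to $0$ where $\varrho\geq2\eta_N$, and monotone on the two intervals in between. Both $\mu(f_N)$ and $\int|f_N'|\,d\mu$ are $O(\eta_N)$. For fixed $x$, Proposition \ref{derivative} gives
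$$Q^Nf_N(x)\leq C_x\left(\mu(f_N)+\int|(Q^Nf_N)'|\,d\mu\right)\to0.$$
Let $s_N$ be the mass of the singular part of $\delta_xQ^N$. Absolutely continuous measures remain so under $Q$, and hence
$$s_{N+1}\leq s_N-c\,\eta_N^C\left(s_N-Q^Nf_N(x)\right)_+.$$
Since $\sum\eta_N^C=\infty$, we have $s_N\to0$. The singular masses of the measures $\delta_xP^j$ are non-increasing, and $s_N$ is a binomial average of them. So they also tend to $0$. Part 1 now gives $\|\delta_xP^N-\mu\|_{TV}\to0$, and it remains to integrate against $\mu_0$. \qed

\subsection{The spectral gap}
We prove part 3 of Theorem \ref{general}.

\emph{Necessity.} The unit vectors $e^{itx}$ tend weakly to $0$ as $t\to\infty$, and $\langle Pe^{itx},e^{itx}\rangle=\hat\nu(t)$. If $\nu$ is purely atomic, $\hat\nu$ is almost periodic. Then $\limsup\hat\nu=1$ and there is no gap.

For large $u$ let $f=(1-e^{(u^2-v^2)/4})_+$. If $V<v$, then $0\leq f(v)-f(V)\leq1-e^{(V^2-v^2)/4}$. Hence
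$$\D(f)=E[(\Delta f)^2;V<v]\leq\int_u^\infty a\,d\mu.$$
By (\ref{harnack}) and concavity, $a(v)\leq(v/u)^{n+4}a(u)$ for $v\geq u$. So $\D(f)\leq Ca(u)e^{-u^2/2}$, while $\Var f\geq ce^{-u^2/2}$. Thus $\gap P\leq Ca(u)$.

Next let $f=(1-v/(Ku))_+$, where $K>1$ and $Ku\leq1$. In the same way $\D(f)\leq\int_0^{Ku}b\,d\mu$ and $\Var f\geq c(Ku)^2$. Since $b\leq K^nb(u)$ on $[u,Ku]$, we get $\gap P\leq C(K^{-2}+K^nb(u))$. If $\liminf_{u\to0}b(u)=0$, there is no gap.

\emph{Sufficiency.} Suppose that the three conditions hold and $\gap P=0$. We have seen that $\pm1$ are not eigenvalues on $1^\perp$. So for one choice of sign there are real unit vectors $f_j$, tending weakly to $0$, with $\D_\pm(f_j)\to0$.

For any $K$, the measure $\nu_K$ dominates a nonzero bounded density $p$ with compact support. By (\ref{harnack}),
$$\int_{-K}^K\int p(z)\big(f_j(x+z)\mp f_j(x)\big)^2dz\,dx\to0.$$
By weak convergence, $\int p(z)f_j(x+z)\,dz\to0$ boundedly on $[-K,K]$. Hence $f_j\to0$ in $L^2_{\rm loc}(\R)$.

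We turn to slow molecules. The hypothesis on $b$, Proposition \ref{basic} and $V^2\leq v^2+|w|^2$ give $c,K>0$ such that from every $x\leq0$ the event $x+c<X_1\leq K$ has probability at least $c$. Fix $m$ and start the chain at an integer $k\leq0$. Stop it at time $m$, or on entering $(0,\infty)$ if that is earlier. Let $A_k$ be the event that all steps taken are of the kind just described, and let $Z$ be the total displacement. Then $A_k$ has probability at least $c^m$, and on $A_k$
$$\min\{k+mc,0\}\leq k+Z\leq K.$$
For $x\in[k-1,k]$, the law of the first $m$ increments from $x$ dominates $e^{-nm}$ times the law from $k$. So the conditional mean of $(f(x+Z)-f(x))^2$ given $A_k$ is at most
$$m\,c^{-m}e^{nm}\sum_{i<m}E\left[(f(X_{i+1})-f(X_i))^2\mid X_0=x\right].$$
Integrating over $x$ and summing over $k$, we obtain
\begin{align*}
\int_{x<0}f^2d\mu&\leq C_m\D(f)+2\sum_{k\leq0}e^{2k}\int_{\min\{k+mc,0\}-1}^Kf^2\,dx\\
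&\leq C_m\D(f)+Ce^{-2mc}\|f\|^2+C\int_{-1}^Kf^2\,dx,
\end{align*}
with $C$ independent of $m$. Take $f=|f_j|$, and let first $j$ and then $m$ tend to infinity. It follows that $\int_{v<R}f_j^2\,d\mu\to0$ for every $R$.

By (\ref{hardy}), $W\geq c'>0$ for large $v$, and $W$ is bounded below. Hence (\ref{schur}) gives $\liminf\D_\pm(f_j)\geq c'$, a contradiction. \qed

\subsection{Compactness}
We prove part 4 of Theorem \ref{general}. The conditions on $a$ and $b$ say that $v^2-V^2\to\infty$ in probability as $v\to\infty$, and that $V/v\to\infty$ in probability as $v\to0$.

Let $P$ be compact. Testing on $e^{itx}$ gives $\hat\nu(t)\to0$. Also $\langle P\one_B,\one_A\rangle=o(\mu(A))$ whenever $\mu(B)\leq C\mu(A)\to0$. Fix $L>1$ and take
$$A=\{u^2-1<v^2<u^2\},\qquad B=\{v^2>u^2-1-L\},\qquad u\to\infty.$$
By (\ref{harnack}), on $A$ we have $P\one_B\geq2^{-n}\operatorname{Prob}_u(V^2>u^2-L)$, so this probability tends to $0$. The sets $A=(u/2,u)$ and $B=(0,Lu)$, with $u\to0$, show likewise that $\operatorname{Prob}_u(V<Lu)\to0$.

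Conversely, assume the three conditions, and let $\chi_k$ be the indicator of $k\leq x<k+1$. Since $\nu_y\ll\nu$, the transform $\hat\nu_y$ vanishes at infinity. Convolution with $\nu_y$ is therefore compact between $L^2$ spaces of bounded intervals. For $x\in[y,y+\eta]$ we have $e^{-n\eta}\nu_{y+\eta}\leq\nu_x\leq e^{n\eta}\nu_y$. Replacing $\nu_x$ by the lower bound on such an interval leaves an error dominated by convolution with a measure of mass $O(\eta)$. Doing so on $1/\eta$ disjoint intervals changes $\chi_kP\chi_l$ by $O(\sqrt\eta)$ in norm. Hence each $\chi_kP\chi_l$ is compact.

From $(Pf)^2\leq Ph\cdot P(f^2/h)$ and Proposition \ref{basic},
$$\|\one_{v>R}P\|^2\leq2^{n/2}\sup_{v>R}(1-W)\to0.$$
As $P$ is self-adjoint, it remains to treat the sum of the blocks $\chi_kP\chi_{k+d}$ with $d\geq0$ and $k+d\leq K$. By (\ref{harnack}),
$$\|\chi_kP\chi_{k+d}\|\leq C_Ke^{-d}\,\nu_k\big((-\infty,d+1]\big).$$
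For fixed $d$ this tends to $0$ as $k\to-\infty$, so the sum over $k$ is compact. The sum over $d$ converges in norm. \qed

\section{A case study: two masses in any ratio}\label{case}
From now on $P=P_\gamma$ and $n=1$. We abbreviate
$$s=\sin2\theta=\frac{2\gamma}{1+\gamma^2},\qquad \ell=\gamma\sqrt{2/\pi}.$$

\subsection{The random map}
Write $(w,v)=r(\cos\phi,\sin\phi)$ with $0<\phi<\pi$. For $k\geq1$ define
$$\phi_k=2k\theta-\phi,\qquad V_k=r\sin\phi_k=w\sin2k\theta-v\cos2k\theta,$$
$$I_k=\{\delta\in(0,\pi/2):|\delta-\phi|<\theta,\ |\delta-\phi_k|<\theta\},\qquad p_k=\frac{1}{\sin\theta\sin\phi}\int_{I_k}\sin\delta\,d\delta.$$
The next statement comes from the classical unfolding of a triangular groove, as in \cite{Pl,Ru}.

\begin{proposition}\label{map}
Given $v$ and $|w|$, the law of $V$ is the average of $\sum_kp_k\delta_{V_k}$ over the two signs of $w$. In particular, $Pf(v)=E_v\sum_kp_kf(V_k)$.
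\end{proposition}
\begin{proof}
In mass-scaled coordinates the zone of interaction is a right triangle, with angle $\theta$ at the vertex where both masses are at $0$. Doubling it across the side on which $m_1$ is at $0$ gives an isosceles triangle with apex angle $2\theta$. Since $w$ is symmetric, the entry point may be taken uniform on the base. Scale the legs to length $1$ and unfold around the apex. The images of the base are the chords of the unit circle over the arcs $((2k-1)\theta,(2k+1)\theta)$, and the trajectory becomes a line with direction $(-\sin\phi,\cos\phi)$.

If this line passes the apex counterclockwise, it meets the circle at the angles $\phi\mp\delta$, where $0<\delta<\pi/2$. It enters through chord $0$ and leaves through chord $k$ exactly when $\delta\in I_k$. The normal speed at exit is then $V_k$. Its distance from the apex is $\cos\delta$, and the signed distance is uniform on an interval of length $2\sin\theta\sin\phi$. So this event has probability $p_k/2$. The clockwise lines are the mirror images of the counterclockwise lines for $-w$.
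\end{proof}

If $p_k>0$, then $0<\phi_k<\pi$, $|\phi_k-\phi|<2\theta$ and $2k\theta<\pi+2\theta$. We consider only the finitely many $k$ satisfying the last inequality. Among them, $\sin2k\theta=0$ only if $2k\theta=\pi$. Since $p_k\leq2$ and $I_k$ is symmetric in $\phi$ and $\phi_k$, we also have $vp_k\leq2\min\{v,V_k\}$ when $p_k>0$.

\subsection{The integral kernel and compactness}
If $\sin2k\theta\neq0$, branch $k$ contributes to the equilibrium law of $(v,V)$ the density
\begin{equation}\label{kernel}
J_k(v,V)=\frac{vp_k\,e^{-r^2/2}}{\sqrt{2\pi}\,|\sin2k\theta|},\qquad r^2=\frac{v^2+V^2+2vV\cos2k\theta}{\sin^22k\theta}.
\end{equation}
Here $r^2\geq(v^2+V^2)/(1+|\cos2k\theta|)$. Consequently
\begin{equation}\label{HS}
\frac{J_k(v,V)^2}{\rho(v)\rho(V)}\leq\frac{1}{\sin^22k\theta}\exp\left\{-\left(\frac1{1+|\cos2k\theta|}-\frac12\right)(v^2+V^2)\right\}.
\end{equation}
This is integrable, so the branch is Hilbert--Schmidt. Off resonance, the same follows for $P_\gamma$. By dominated convergence $P_\gamma$ is also norm continuous in $\gamma$ there.

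If $2k\theta=\pi$, then $V_k=v$ and $I_k=(\pi/2+|\phi-\pi/2|-\theta,\pi/2)$. This gives $p_k=(1-\gamma|w|/v)_+$. Up to a Hilbert--Schmidt operator, $P$ is then multiplication by
$$H(v)=E_v(1-\gamma|w|/v)_+.$$
The function $H$ increases continuously from $0$ to $1$, so by Weyl's theorem the essential spectrum is $[0,1]$. Note that $1-H(v)\leq\ell/v$, and that $1-H(v)\sim\ell/v$ as $v\to\infty$.

\begin{proposition}\label{minor}
For all $\gamma$ and all $v,V>0$ we have $J_1\geq\min\{v,V\}e^{-r^2/2}/(2\sqrt{2\pi}\,s)$. For each $R\geq2$ there is $c_R>0$, independent of $\gamma$, such that
$$\sum_{2k\theta<\pi}J_k(v,V)\geq\frac{c_R}{s}\min\{v,V\}\qquad\text{if }v,V\leq R,\ |v-V|\leq s.$$
\end{proposition}
\begin{proof}
Let $\omega=k\theta<\pi/2$, $\phi=\omega-t$, $\phi_k=\omega+t$ and $u=(v+V)/2$. Then
$$u=r\sin\omega\cos t,\qquad V-v=2r\cos\omega\sin t.$$
For $k=1$ we have $I_1\supset(|t|,\theta)$, and $\cos t-\cos\theta\geq\frac12\sin\theta\sin(\theta-|t|)$. Hence $vp_1\geq\frac12r\sin(\theta-|t|)=\frac12\min\{v,V\}$, which is the first claim. If $u\leq8R\theta$ and $|V-v|\le s$, then $r^2\leq(u/\sin\theta)^2+1\leq C_R$, and the second claim follows.

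If $u>8R\theta$, then $\theta<1/8$, and at least $u/(8R\theta)$ integers $k$ satisfy $u/(4R)\leq\omega\leq u/(2R)$. For these $r\leq C_R$ and $|t|\leq s\tan\omega/(2u)\leq\theta/2$. So $I_k\supset(\omega-\theta/2,\omega+\theta/2)$, whence $vp_k\geq r\sin\omega\geq u$ and $J_k\geq c_R$. Now sum over $k$.
\end{proof}

In particular $\nu$ is never purely atomic. The first sentence of Theorem \ref{ratios} thus follows from Theorem \ref{general}.

\subsection{Rates of convergence}
By Proposition \ref{minor}, for fixed $\gamma$ and any $R$, the laws $\delta_vP$ with $v\leq R$ all dominate one positive multiple of $V\one_{V\leq R}\,dV$.

\emph{Non-resonant ratios.} We have $V\leq\lambda v+|w|$ with $\lambda=\max_k|\cos2k\theta|<1$. So $\psi=v^p$ satisfies $P\psi\leq\lambda^p\psi+C$ for $0<p\leq1$. Harris' theorem \cite{HM} says that such a drift inequality, together with a common minorant on each sublevel set of $\psi$, implies $\|\delta_vP^N-\mu\|_{TV}\leq C(1+\psi(v))e^{-cN}$. Thus a finite moment suffices.

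Conversely, there is $\eta\in(0,1)$ such that $|w|\leq\eta v$ implies $V\geq\eta v$. This is clear for branches with $\cos2k\theta\neq0$. The case $2k\theta=\pi/2$ is resonant. If $2k\theta=3\pi/2$, then $p_k>0$ forces $\phi>\pi-\theta$, hence $|w|>\gamma v$. A chain started above $N\eta^{-N}$ is therefore above $N$ at time $N$, provided that the first $N$ wall speeds are at most $\eta N$. For large $N$ this gives
$$\|\mu_0P^N-\mu\|_{TV}\geq\tfrac12\mu_0\big((N\eta^{-N},\infty)\big)-e^{-N^2/2}.$$
Exponential convergence thus forces a power bound on the tail of $\mu_0$, and so a finite moment.

\emph{Resonant ratios.} The law $\delta_vP^N$ has an atom of mass at least $H(v)^N$. The averaged distance is therefore at least $e^{-L^2/2}(1-\ell/L)^N$ for any $L>\ell$. The choice $L=(\ell N)^{1/3}$ gives the lower bound.

For the upper bound fix a small $\eta>0$, and let $h_\lambda=e^{\lambda v^2/2}$ for $\lambda\in\{\eta,1-\eta\}$. A branch with $2k\theta\neq\pi$ contributes to $Ph_\lambda/h_\lambda$ at most
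$$\int\exp\left\{-\tfrac12(1-\lambda)w^2-\tfrac12\lambda(w\cos2k\theta+v\sin2k\theta)^2\right\}dw=O(e^{-cv^2}).$$
Hence $Ph_\lambda\leq h_\lambda-(1-\eta)\ell\,h_\lambda/(1+v)+C_0$ for some $C_0$. Choose $R$ so that $\eta\ell h_\lambda/(1+v)\geq2C_0+1$ for $v\geq R$. Couple two copies of the chain so that they merge with probability at least $p>0$ whenever both are in $(0,R]$. Let $\bar P$ be the kernel of the pair, killed on merging, and let
$$U_\lambda(v,\tilde v)=(2C_0+1)/p+h_\lambda(v)+h_\lambda(\tilde v).$$
Whether or not both speeds are at most $R$,
$$\bar PU_\lambda\leq U_\lambda-(1-2\eta)\ell\left(\frac{h_\lambda(v)}{1+v}+\frac{h_\lambda(\tilde v)}{1+\tilde v}\right)-1.$$
So there is an integer $L_0$ such that, for $L\geq L_0$,
\begin{equation}\label{drift}
\bar PU_\lambda\leq e^{-\kappa_L}U_\lambda\ \text{ on }(0,L]^2,\qquad\kappa_L=\frac{(1-2\eta)\ell}{1+L}.
\end{equation}

Start the pair from $\mu\otimes\mu$ or from $\delta_v\otimes\mu$. In both cases $U_{1-\eta}$ is integrable. We split the event that the copies have not merged by time $N$ according to the largest speed attained. The part where it is at most $L_0$ is exponentially small by (\ref{drift}). Suppose that it lies in $(L-1,L]$, with $L>L_0$, and is attained at time $j$. Apply (\ref{drift}) with $\lambda=1-\eta$ up to time $j$, and with $\lambda=\eta$ afterwards. The probability is at most
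$$Ce^{-\kappa_Lj}e^{-(1-\eta)(L-1)^2/2}\cdot e^{\eta L^2/2}e^{-\kappa_L(N-j)}\leq Ce^{-(1-3\eta)(L^2/2+\ell N/L)},$$
if $L_0$ is large. Since $L^2/2+\ell N/L\geq\frac32(\ell N)^{2/3}$, the sum over $j$ and $L$ is at most $CN\exp\{-\frac32(1-4\eta)(\ell N)^{2/3}\}$. The coupling inequality completes the proof of Theorem \ref{ratios}. \qed

\section{The spectral gap of the two-masses system}\label{spectral}
The first two entries of $g$ come from diffusion at thermal speeds. The third comes from very fast molecules, which near a resonance lose energy slowly. Constants in this section do not depend on $\gamma$. Note that $g\leq Cs^2$.

\subsection{Bounded speeds}
\begin{proposition}\label{local}
Let $R\geq2$ and $f\in L^2(\mu)$. Then $\int_0^Rf^2d\mu\leq C_R\D_-(f)$, and there is a Lipschitz function $\tilde f$ with
$$\int_0^R(f-\tilde f)^2d\mu+s^2\int_0^R(d\tilde f/dv)^2d\mu\leq C_R\D(f).$$
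\end{proposition}
\begin{proof}
Cut $(0,R)$ into equal intervals of length $\lambda\in[s/4,s/2]$. Let $K_i=((i-1)\lambda,(i+1)\lambda)$ be the unions of two neighbors, and let $f_i$ be the $\mu$-mean of $f$ on $K_i$. On $K_i\times K_i$ we have $\min\{v,V\}\geq vV/((i+1)\lambda)$, and $\mu(K_i)$ is comparable to $i\lambda^2$. By Proposition \ref{minor}, the equilibrium law of $(v,V)$ dominates $c_R\,\mu\otimes\mu/\mu(K_i)$ there. Hence
$$\sum_i\int_{K_i}f^2d\mu\leq C_R\D_-(f),\qquad\sum_i\int_{K_i}(f-f_i)^2d\mu\leq C_R\D(f).$$
The second sum also controls $\sum_i\mu(K_i\cap K_{i+1})(f_{i+1}-f_i)^2$. Let $\tilde f$ interpolate linearly between the values $\tilde f(i\lambda)=f_i$ and be constant on the two end intervals.
\end{proof}

On $(0,R)$, the measure $\mu$ is comparable to area for radial functions on a disc. So Rellich's theorem and the Poincar\'e inequality apply to $\tilde f$. In particular, if $\bar f$ is the $\mu$-mean of $f$ on $(0,4)$, then
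\begin{equation}\label{poincare}
s^2\int_0^4(f-\bar f)^2d\mu\leq C\,\D(f).
\end{equation}

\subsection{The billiard Laplacian for light and heavy molecules}
Let $\mathcal{L}u=u''+(1/v-v)u'$, with derivatives now taken in $v$. The Laguerre polynomials $u_m=L_m(v^2/2)$ form an orthonormal basis of $L^2(\mu)$, and $\mathcal{L}u_m=-2mu_m$. For $\gamma\to0$, the pointwise limit below is that of \cite[Theorem 3]{CF}.

\begin{proposition}\label{laplacian}
Let $u$ be a polynomial in $v^2$. Put $D=2\gamma^2$ if $\gamma\to0$, and $D=1/(3\gamma^2)$ if $\gamma\to\infty$. Then $(Pu-u)/D\to\mathcal{L}u$ in $L^2(\mu)$. Moreover, $W\geq-Cs^2$ on $(0,4]$ for all $\gamma$.
\end{proposition}
\begin{proof}
We show pointwise convergence, and that for small $s$ the mean of $u(V)-u(v)$ given $v$ and $|w|$ is $O(s^2(1+r)^C)$. Dominated convergence then gives the first claim.

Let $\gamma\to0$ and $\alpha=\pi/2-\theta\sim\gamma$. Only $k\leq2$ occurs, and $|V-v|\leq4\alpha r$. If $3\alpha<\phi<\pi-3\alpha$, then only $k=1$ occurs, and
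\begin{equation}\label{light}
p_1=1+\gamma w/v,\qquad V_1=v\cos2\alpha+w\sin2\alpha.
\end{equation}
Taylor expansion gives the conditional mean $2\gamma^2(w^2u''+(w^2/v-v)u')+o(\gamma^2)$. The required bound holds because $p_1\le 2$ and $u'/v$ is a polynomial. The other angles have probability tending to $0$, and for them $|V^2-v^2|\leq Cr^2\gamma^2$.

Let $\gamma\to\infty$, so that $\theta\sim1/\gamma$ and $|V-v|\leq2\theta r$. Let $\phi\le\pi/2$ be the angle belonging to $|w|$. The angles within $\theta$ of $0$ or $\pi/2$ have probability tending to $0$, and for them $|V^2-v^2|\leq9r^2\theta^2$. For the others, the negative sign of $w$ contributes nothing, and $\delta=\phi+2\theta y$, where $y\in(-\frac12,\frac12)$ has density
$$\frac{\theta\sin(\phi+2\theta y)}{\sin\theta\sin\phi}=1+2\theta y\cot\phi+O(\theta^2).$$
The index $k$ is the integer nearest to $\phi/\theta+y$. Let $\tau$ be the fractional part of $\phi/\theta$. Then $\phi_k-\phi$ equals $2\theta(1-\tau)$ with probability
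\begin{equation}\label{heavy}
\tau+\theta\tau(1-\tau)\cot\phi+O(\theta^2),
\end{equation}
and equals $-2\theta\tau$ otherwise. With $U(\phi)=u(r\sin\phi)$, the conditional mean is
$$2\theta^2\tau(1-\tau)(U''+U'\cot\phi)+o(\theta^2),\qquad U''+U'\cot\phi=w^2u''+(w^2/v-v)u'.$$
The required bound holds because $U'\cot\phi=w^2u'/v$ is a polynomial. As a function of $w$, $\tau(1-\tau)$ converges weakly to its average $1/6$. This gives the limit.

Finally let $v\leq4$ and $z=(V^2-v^2)/4\leq w^2/4$. For small $s$ we have shown that $|E_vz|\leq Cs^2$ and $|z|\leq Csr^2$. So $e^z\leq1+z+z^2e^{w^2/4}$ gives $W\geq-Cs^2$. If $s$ is not small, use $W\geq1-\sqrt2$.
\end{proof}

\subsection{Fast molecules}
Choose $k_0$ so that $\zeta=\pi-2k_0\theta$ has $|\zeta|=\varepsilon$, and put $\xi=\pi/2-\phi=\arctan(w/v)$. Suppose that $\gamma$ is bounded away from $0$, so that $\gamma$ is comparable to $1/\theta$. If $\varepsilon$ and $|\xi|$ are $o(\theta)$, the definitions give
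\begin{gather}
p_{k_0}=\frac{\sin(\theta+\min\{\xi,\zeta-\xi\})}{\sin\theta\cos\xi}=1-\gamma|\xi|+O(\gamma\varepsilon+\xi^2),\label{hold}\\
V_{k_0}=v\cos\zeta+w\sin\zeta,\qquad v^2-V_{k_0}^2=r^2\sin\zeta\,\sin(\zeta-2\xi).\label{small}
\end{gather}
The third entry of $g$ equals
\begin{equation}\label{well}
g_*=\min_{v>0}\left(\frac{\ell}{v}+\frac{\varepsilon^2v^2}{8}\right),\qquad\text{attained at }v_*=(4\ell/\varepsilon^2)^{1/3}.
\end{equation}

\begin{proposition}\label{fast}
Along any sequence of pairs $(\gamma,v)$ with $\gamma$ non-resonant, $g(\gamma)\to0$ and $v\to\infty$, we have $\liminf a(v)/g(\gamma)\geq1$.
\end{proposition}
\begin{proof}
After passing to subsequences there are three cases.

Suppose that $\gamma\to0$. For $w\in[-2,-1]$, (\ref{light}) gives $p_1\geq1/2$ and $v^2-V_1^2\geq vs$. Thus $a\geq c\min\{1,vs\}^2$, and $a/s^2\to\infty$.

Suppose that $v\theta\leq K$. As $|w|$ runs over $[2K,4K]$, we have $\theta<\phi<\pi/2-\theta$, and $\phi/\theta$ sweeps an interval of length at least $2-o(1)$ at asymptotically constant speed. So $\tau\in[\frac14,\frac34]$ with probability bounded below. By (\ref{heavy}), we then have $\phi_k-\phi\leq-\theta/2$ with probability at least $1/5$, which gives $v^2-V^2\geq c_Kv\theta$. Again $a/s^2\to\infty$.

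Suppose finally that $\gamma$ is bounded away from $0$ and $v\theta\to\infty$. For fixed $w$ we have $\xi=o(\theta)$ and
$$v^2-V_k^2=r^2\left(\sin^2(\pi-2k\theta-\xi)-\sin^2\xi\right),$$
where $|\pi-2k\theta-\xi|<\pi/2$ if $p_k>0$. This tends to infinity uniformly over the branches with $|\pi-2k\theta|\geq c\theta$, which include all $k\neq k_0$. If $\varepsilon/\theta$ is bounded below, they include $k_0$ too, and $a\to1$. So let $\varepsilon=o(\theta)$. If $v\varepsilon$ is bounded below, then (\ref{hold}) and (\ref{small}), with $w\zeta<0$, show that $a$ is bounded below.

There remains $v\varepsilon\to0$. For fixed $w\ne0$, (\ref{hold}) shows that the branches $k\neq k_0$ have conditional probability $(1+o(1))\gamma|w|/v$. By (\ref{small}), $v^2-V_{k_0}^2=-(2+o(1))vw\zeta$. Fatou's lemma, applied to the two contributions separately, gives
$$a(v)\geq(1-o(1))\left(\frac\ell v+\frac{\varepsilon^2v^2}{8}\right)\geq(1-o(1))g_*.\qedhere$$
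\end{proof}

\begin{proposition}\label{upper}
If $\gamma$ is non-resonant and bounded away from $0$, and $g_*\to0$, then $\gap P\leq(1+o(1))g_*$.
\end{proposition}
\begin{proof}
Here $\gamma\varepsilon\to0$, so $\varepsilon=o(\theta)$, $v_*\theta\to\infty$ and $v_*\varepsilon\to0$. Let $B=[v_*,(1+\sqrt\varepsilon)v_*]$ and $f=h\one_B$. Then $\Var f\sim\|f\|^2=\int_Bv\,dv$. Keeping only the branch $V=V_{k_0}$,
$$\langle Pf,f\rangle\geq\int_Bv\,E_v\left[p_{k_0}e^{(V^2-v^2)/4}\one_B(V)\right]dv.$$
We have $(V^2-v^2)/4\geq mw-\frac14v^2\sin^2\zeta$, where $m=\frac12v\sin\zeta\cos\zeta\to0$. Completing the square shows that the expectation is at least
$$e^{-(1+o(1))\varepsilon^2v^2/8}\,\tilde E\left[p_{k_0}\one_B(V)\right],$$
where $w-m$ is standard Gaussian under $\tilde E$.

Use (\ref{hold}) on $|w|\leq\sqrt{v\theta}$. The complement has probability $o(\ell/v)$, so $\tilde Ep_{k_0}\geq1-(1+o(1))\ell/v$. Also $|V-v|\leq\varepsilon(1+|w-m|)$ eventually. So the probability that $V\notin B$, averaged over $v\in B$, is $O(\varepsilon/|B|)=o(\ell/v_*)$. All of this is uniform on $B$. By (\ref{well}), $\D(f)\leq(1+o(1))g_*\|f\|^2$.
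\end{proof}

\subsection{Proof of Theorem \ref{gap}}
Consider a non-resonant sequence with $g\to0$. On a subsequence the minimum defining $g$ is attained by a fixed entry. If it is the first or the second, then $\gamma\to0$ or $\gamma\to\infty$, and $g=2D$. The test function $u_1$ and Proposition \ref{laplacian} give $\gap P\leq(1+o(1))g$. If it is the third, then $\gamma$ is bounded away from $0$, because $\varepsilon\sim2\gamma$ as $\gamma\to0$. Proposition \ref{upper} gives the same bound.

For the lower bound, suppose that $\kappa_j:=\gap P_{\gamma_j}\leq(1-3\eta)g_j$ along a subsequence, for some $\eta>0$. Since $P_{\gamma_j}$ is compact, there is a real unit eigenfunction $f_j\perp1$ with eigenvalue $\pm(1-\kappa_j)$. We may take the sign constant, so that $\D_\pm(f_j)=\kappa_j$. We claim that on a further subsequence
\begin{equation}\label{escape}
\int_0^Rf_j^2\,d\mu\to0\qquad\text{for every }R.
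\end{equation}

For the minus sign this is Proposition \ref{local}. For the plus sign we have $\kappa_j\to0$ and $\kappa_j\leq Cs_j^2$. By that proposition and Rellich's theorem, a subsequence converges to some $f\perp1$, weakly in $L^2(\mu)$ and strongly on each $(0,R)$. If $s_j$ is bounded below, $f$ is constant, hence $0$. Otherwise we may assume that $\gamma_j$ tends to $0$ or $\infty$ and that $\kappa_j/D_j\to\kappa<2$. By Proposition \ref{laplacian}, the identity $\langle f_j,(P-I)u_m\rangle=-\kappa_j\langle f_j,u_m\rangle$ gives in the limit $(2m-\kappa)\langle f,u_m\rangle=0$. Again $f=0$, and (\ref{escape}) follows.

We now combine a Lyapunov function with a local Poincar\'e inequality, as in \cite{BBCG}. To keep the sharp constant we use $\psi=h+M$ with $M$ large, so that
$$1-P\psi/\psi=\frac{Wh}{h+M}.$$
On $(0,4]$ this is at least $-Cs_j^2/M$ by Proposition \ref{laplacian}. On $[4,\infty)$ it is nonnegative by (\ref{hardy}). By (\ref{hardy}) and Proposition \ref{fast}, there is $R$ such that it is at least $(1-\eta)g_j$ on $[R,\infty)$ for all large $j$.

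Let $c_j=\bar f_j$ for the plus sign and $c_j=0$ for the minus sign. Apply (\ref{schur}) to $f_j-c_j$, and bound the integral over $(0,4)$ by (\ref{poincare}) or by the first claim of Proposition \ref{local}. The result is
$$\kappa_j\geq-\frac CM\kappa_j+(1-\eta)g_j\int_R^\infty(f_j-c_j)^2d\mu.$$
By (\ref{escape}) the last integral tends to $1$. For large $M$ this contradicts $\kappa_j\leq(1-3\eta)g_j$. Hence $\gap P_\gamma/g\to1$.

It follows that the two-sided bound holds where $0<g<g_0$, for some $g_0>0$. Where $g=0$, the gap vanishes by Theorem \ref{ratios}. The set $\{g\geq g_0\}$ is compact and contains no resonance. On it $P_\gamma$ is norm continuous and compact, and has no eigenvalue $\pm1$ on $1^\perp$. So the gap is continuous and positive there. \qed

\section{Other examples}\label{examples}
Take the union of the rectangle $[0,3]\times[-1,0]$ and the half-strips $[0,1]\times[0,\infty)$ and $[2,3]\times[0,\infty)$. Give it the metric $dx^2+\lambda(x)^2dy^2$, where $\lambda\geq1$ is smooth, equal to $1$ on $[0,1]$ and to $2$ on $[2,3]$. This is a hard wall with configuration space $[0,1]\cup[2,3]$ and molecular speed $v=\lambda|\dot y|$.

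The quantity $\lambda^2|\dot y|$ is conserved along geodesics and at all reflections, so $V/v\in\{\frac12,1,2\}$. A trajectory entering at $x=\frac12$ with a suitable slope hits the bottom once and leaves at $x=\frac52$. Nearby trajectories also change strips. Hence $G=(\log2)\mathbb{Z}$. This wall exchanges energy with the molecule, yet by Theorem \ref{general} it has a continuum of mutually singular stationary laws.

With three half-strips on which $\lambda=1,2,3$, the measure $\nu$ is purely atomic and $G=\R$. The stationary law is unique, but no point mass converges to it in total variation. The resonant two-masses systems converge from every initial law and have no gap. Finally, the disjoint union of a non-resonant two-masses wall and a mirror has operator $pI+(1-p)P_\gamma$ with $0<p<1$. It has a gap and is not compact.

\end{document}
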